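\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Unbounded acceleration of particles in a periodic collisionless plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\small We study the Vlasov--Poisson system on a torus of dimension two or higher. Every smooth, compactly supported, Penrose-stable equilibrium is shown to be a uniform limit of continuous, non-negative, compactly supported initial data for which the field tends to zero while the velocity support grows to infinity. Consequently, the velocities in smooth solutions admit no time-independent bound in terms of the maximum and the support of the data.}

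\section{The problem and the main result}
A spatially periodic collisionless gas that moves in its own field is governed by the Vlasov--Poisson system
\begin{equation}\label{vp}
\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v f=0,\qquad E=\mathcal{E}[f]:=\sigma\nabla\Delta^{-1}\int (f-\bar f)\,dv,
\end{equation}
where $x\in\T^d=(\R/2\pi\Z)^d$, $v\in\R^d$, and the bar denotes the average over $x$. The sign $\sigma=1$ corresponds to electrons on a uniform neutralising background, and $\sigma=-1$ to gravitating matter.

The particles move along the characteristics $\dot X=V$, $\dot V=E(t,X)$, and the largest speed present at time $t$ is
$$Q(t)=\sup\{|v|:\ (x,v)\in\operatorname{supp}f(t)\}.$$
By a solution we mean a continuous function $f$, with $Q$ locally bounded, which is constant along the characteristics. Its field is log-Lipschitz, so the characteristics are well defined, and the solution is determined by its initial value \cite{Loe}.

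Estimates of $Q$ lie at the basis of the global existence theory, both in the whole space \cite{UO,Pf,LP} and on the torus \cite{BR,Pal,CC}. These estimates grow with time. Conservation of energy does not control an individual particle, so the question arises whether $Q$ can actually be unbounded. For the repulsive system in $\R^3$ the growth rate was lowered in a series of works, see e.g.\ \cite{Rein,CL}, and Wang \cite{Wang} recently proved that $Q$ stays bounded for all data in $C^1_c$. These results use the dispersion of the gas to infinity. On the torus, as far as we know, there has been neither a uniform bound nor an example of unbounded growth. In this paper we give such examples, arbitrarily close to stable equilibria.

A particle is accelerated by an infinite sequence of weak plane pulses. Each pulse emerges from the fine structure of $f$, pushes the particle, and disappears by Landau damping. Selecting an orbit by prescribing how it meets the force in each cycle is a known way to obtain energy growth in forced Hamiltonian systems \cite{GT,TWZ}, and transport by a resonance of slowly changing velocity is familiar in plasma physics \cite{BBP}. Here, however, there is no external source, and the pulses must be produced by the gas itself. The main obstacle is the plasma echo \cite{MV,Bed}: a new pulse can bring back the fields of the old ones. We remove the echoes with the help of auxiliary pulses of a different direction and a very high frequency. This gives an approximate solution, which we shadow by a true one. As in \cite{CM}, the true solution is constructed backwards in time. Infinitely many well-separated events were also combined in one solution by Luo \cite{Luo}, who obtained the divergence of a high Sobolev norm by means of echo cascades.

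The initial data we construct are continuous, and we do not claim that they are differentiable. For smooth data we obtain growth beyond any prescribed value; whether a single $C^1$ datum can have unbounded $Q$ is not decided here. The method gives no rate of growth and does not apply to $d=1$.

To state the result, we recall that a smooth, compactly supported equilibrium $\mu(v)$ is Penrose-stable if
\begin{equation}\label{pen}
\kappa(\mu):=\inf_{m\in\Z^d\setminus 0,\ \operatorname{Re}z\geq0}\left|1+\sigma\int_0^\infty e^{-zt}\,t\,\hat\mu(mt)\,dt\right|>0,
\end{equation}
where $\hat\mu(\eta)=\int e^{-i\eta\cdot v}\mu\,dv$. Note that
\begin{equation}\label{pennorm}
|\kappa(\mu)-\kappa(\mu')|\leq[\mu-\mu'],\qquad [\mu]:=\sup_{m\neq0}\int_0^\infty t\,|\hat\mu(mt)|\,dt\leq C\|\mu\|_{W^{3,1}}.
\end{equation}
In particular, any such $\mu$ becomes stable when multiplied by a small constant.

\begin{theorem}\label{main}
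Let $d\geq2$ and $\sigma=\pm1$, and let $\mu\in C_c^\infty(\R^d)$ be non-negative, non-zero and Penrose-stable. There exists $Q_0$ such that for every $\varepsilon>0$ system (\ref{vp}) has a solution $f\geq0$, defined for all $t\geq0$, with
\begin{equation}\label{data}
\sup|f(0)-\mu|<\varepsilon,\qquad Q(0)<Q_0,
\end{equation}
and with a characteristic on which $f>0$ and $|V(t)|\to\infty$. Thus, $Q(t)\to\infty$ as $t\to\infty$. At the same time, $\|E(t)\|_\infty\to0$. Moreover, for every $Q_1$ there is a $C^\infty$-smooth solution $f\geq0$ which satisfies (\ref{data}) and has $Q(t)>Q_1$ at some $t>0$.
\end{theorem}

In Section \ref{shad} we prove a shadowing theorem for chains of approximate solutions. The pulses are built in Section \ref{one}, and in Section \ref{plane} we show how to apply them one after another. In Section \ref{drift} we choose the pulses so that a fixed gain of velocity costs an arbitrarily small change in the data, and complete the proof. We take $d=2$ until the last two paragraphs of the paper.

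\section{Shadowing Theorem}\label{shad}
We describe particles by the free coordinates $(x-tv,v)$. A distribution function written in these coordinates is called a profile. Let $\tilde E(t,x)$ be a smooth field that decays rapidly as $t\to\pm\infty$. Denote by $\tilde\Psi_t$ its flow from time $-\infty$ to time $t$ in the free coordinates, and let $S=\tilde\Psi_{+\infty}$ be the scattering map. An incoming profile $g^-$ defines a solution $\tilde f$ of the linear equation
$$\mathcal{L}\tilde f=0,\qquad \mathcal{L}=\partial_t+v\cdot\nabla_x+\tilde E\cdot\nabla_v,$$
whose profile is $g^-\circ\tilde\Psi_t^{-1}$. The outgoing profile is $g^+=g^-\circ S^{-1}$. We call
$$D(t)=\|\tilde E(t)-\mathcal{E}[\tilde f(t)]\|_{L^2}$$
the defect. We first estimate the difference $h=f-\tilde f$, where $f$ is a smooth solution of (\ref{vp}), without using any bounds on the derivatives of $f$ or $\tilde f$.

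\begin{lemma}\label{window}
Let $J$ be a time interval of length at most $L$, with an end point $t_0$. Assume that $|f|$, the velocity supports of $f$ and $\tilde f$, $\|\tilde E(t)\|_{C^1}$ and $\int\|\tilde E\|_\infty dt$ are bounded by $C_0$ on $J$, and put $I=\|h(t_0)\|_{H^{-1}}+\sup_J D$. If $L\geq L_0(C_0)$, then
$$\sup_J\|h\|_{H^{-1}}\leq e^{CL}I,\qquad C=C(C_0).$$
Moreover, there is an absolute constant $A\geq3$ such that $e^{CL}$ can be replaced by $L^6$ whenever
\begin{equation}\label{good}
\sup_J\|\tilde E\|_{C^1}\leq L^{-A},\qquad \int_J\|f-\mu\|_{H^{-4}}^2\,dt\leq L^{-2A}
\end{equation}
for some smooth $\mu(v)$ supported in $|v|\leq C_0$ with $\kappa(\mu)\geq1/C_0$.
\end{lemma}

\begin{proof}
Write $h=h_0-\operatorname{div}_x\phi-\operatorname{div}_v\psi$ at $t=t_0$, where $h_0,\phi,\psi$ have bounded velocity supports and $L^2$-norms at most $CI$. Since $\mathcal{L}h=-\operatorname{div}_v(f(E-\tilde E))$, this representation persists if we let
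\begin{equation}\label{lag}
\mathcal{L}h_0=0,\qquad \mathcal{L}\phi=\psi,\qquad \mathcal{L}\psi=(\phi\cdot\nabla)\tilde E+f(E-\tilde E).
\end{equation}
Here $E-\tilde E=e+e_0$, where
$$e=-\sigma\nabla\Delta^{-1}\operatorname{div}\int\phi\,dv,\qquad \|e_0(t)\|_{L^2}\leq CI.$$
The flow of $\mathcal{L}$ preserves volume, so the first claim follows by the Gronwall inequality.

Assume (\ref{good}), and put $\mathcal{N}=\|e\|_{L^2(J\times\T^2)}+LI$. By (\ref{lag}),
\begin{equation}\label{phipsi}
\sup_J\|\psi\|_{L^2}\leq CL^{1/2}\mathcal{N},\qquad \sup_J\|\phi\|_{L^2}\leq CL^{3/2}\mathcal{N}.
\end{equation}
We use the averaging lemma of DiPerna and Lions \cite{DL}: if $\partial_t\phi+v\cdot\nabla_x\phi=P_0+\operatorname{div}_vP_1$ and the velocity supports are bounded, then the $H^{1/4}$-norm of $\int\phi\,dv$ in $(t,x)$ is at most a constant times the sum of the $L^2$-norms of $\phi,P_0,P_1$. To apply it, we continue $\phi$ beyond $J$ by free transport and cut it off within a unit of time. It follows that the part of $e$ with spatial frequencies $|m|>\Omega$ satisfies
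\begin{equation}\label{high}
\|e_{>\Omega}\|_{L^2(J\times\T^2)}\leq C\Omega^{-1/4}L^2\mathcal{N}.
\end{equation}

For $0<|m|\leq\Omega$ we integrate (\ref{lag}) along the free trajectories, regarding the terms with $\tilde E$ as sources. The term $fe$ contributes
$$\int_{t_0}^t(t-s)\,\widehat{fe}\,(s,m,m(t-s))\,ds$$
to the $m$-th Fourier coefficient of $\int\phi\,dv$. Split $fe=\mu e_{\leq\Omega}+fe_{>\Omega}+(f-\mu)e_{\leq\Omega}$. As $\hat e_m$ is parallel to $m$, we obtain
\begin{equation}\label{volt}
\hat e_m(t)+\sigma\int_{t_0}^t(t-s)\,\hat\mu(m(t-s))\,\hat e_m(s)\,ds=\mathcal{R}_m(t).
\end{equation}
We estimate $\mathcal{R}$ in $L^2(J;\ell^2)$. The values at $t_0$ and the field $e_0$ contribute at most $CL^3I$. By (\ref{high}), $fe_{>\Omega}$ contributes at most $C\Omega^{-1/4}L^4\mathcal{N}$. The remaining terms contain $\tilde E$ or $f-\mu$ and involve only frequencies of size $O(\Omega L)$. By (\ref{good}) and (\ref{phipsi}), they contribute at most $C(\Omega L)^{c_0}L^{-A}\mathcal{N}$, with an absolute constant $c_0$.

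By (\ref{pen}) and the Plancherel theorem for the Laplace transform, (\ref{volt}) implies $\|\hat e_m\|_{L^2(J)}\leq\kappa(\mu)^{-1}\|\mathcal{R}_m\|_{L^2(J)}$. This holds in both directions of time, since time reversal replaces $m$ by $-m$. Take $\Omega=L^{20}$ and $A\geq21c_0+3$. Then $\mathcal{N}\leq CL^3I+C\mathcal{N}/L$, and the claim follows from (\ref{phipsi}).
\end{proof}

Put $c_1=1/(4A+4)$ and fix the exponents
$$\beta=1-c_1/2,\qquad b=1-c_1/3,\qquad a=1-c_1/4.$$
Let $g$ be a profile. A \emph{transition from} $g$ is a sequence of fields $\tilde E_\nu$, smooth incoming profiles $g_\nu^-$ and times $T_\nu\to\infty$ which has the following properties, with $C$ independent of $\nu$.
\begin{itemize}
\item[(T1)] $\|\tilde E_\nu(t)\|_{C^1}\leq C\exp(-|t-T_\nu|^a)$ and $\int\|\tilde E_\nu\|_\infty dt\leq1$.
\item[(T2)] The profiles $g^-_\nu$ are bounded by $C$, are supported in $|v|\leq C$, and converge weakly to $g$.
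\item[(T3)] $\kappa(\bar g_\nu^\pm)\geq1/C$.
\item[(T4)] $D_\nu(t)\leq C\exp(-t^a)$ for all $t\geq0$.
\end{itemize}

\begin{lemma}\label{interval}
Fix a transition and a constant $R$. The following holds for all large $\tau$, all $\nu$ and all $\tau'\geq2\tau$. If $|f|\leq R$, the support of $f(\tau')$ lies in $|v|\leq R$, and $h=f-\tilde f_\nu$ satisfies $\|h(\tau')\|_{H^{-1}}\leq\exp(-\frac32\tau'^{\,b})$, then
\begin{equation}\label{close}
\|h(\tau)\|_{H^{-1}}\leq\tfrac12\exp(-\tfrac32\tau^b),\qquad \|E(t)-\tilde E_\nu(t)\|_\infty\leq\exp(-t^b/4)\quad\mbox{on }[\tau,\tau'].
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $\nu$. First, we note that
\begin{equation}\label{mix}
\int_{-\infty}^T\|\tilde f-\bar g^-\|_{H^{-4}}^2dt+\int_T^\infty\|\tilde f-\bar g^+\|_{H^{-4}}^2dt\leq C.
\end{equation}
Indeed, by (T1), the trajectories are within $C\jb{t-T}^{-2}$ of their free asymptotes, where $\jb{s}=(1+|s|^2)^{1/2}$. Since $H^4\subset C^1$, we may replace $\tilde f$ in (\ref{mix}) by $g^\pm(x-tv,v)$. For $m\neq0$ the one-dimensional Plancherel theorem gives $\int|\hat g^\pm(m,\eta+mt)|^2dt\leq C$. We multiply this by $\jb{m,\eta}^{-8}$, integrate over $\eta$ and sum over $m$ to obtain (\ref{mix}).

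We argue by continuity, backwards in time. Suppose that on $[t,\tau']$ we have $\|h(s)\|_{H^{-1}}\leq\exp(-s^b)$ and the support of $f$ lies in $|v|\leq R+3$. Then $E-\tilde E$ is bounded in $C^{1/2}$ and is $O(\exp(-s^b))$ in $L^2$. By interpolation, it is $O(\exp(-s^b/3))$ in $L^\infty$. This gives the second inequality in (\ref{close}), and shows that the support actually lies in $|v|\leq R+2$.

Put $t'=\min(2t,\tau')$ and divide $[t,t']$ into intervals of length $L=t^{c_1}$ (the last one may be shorter). By (T1) and (\ref{mix}), all but $CL^{2A}$ of them satisfy (\ref{good}) with $\mu=\bar g^-$ or $\mu=\bar g^+$. Since $CL^{2A+1}+C(t/L)\log L=o(t^\beta)$, Lemma \ref{window} gives
$$\|h(t)\|_{H^{-1}}\leq\exp(t^\beta)\left(\|h(t')\|_{H^{-1}}+\exp(-t^a)\right).$$
The right-hand side is less than $\frac12\exp(-t^b)$, so our assumptions persist down to $t=\tau$. When $t'=2t$, it is less than $\frac12\exp(-\frac32t^b)$, because $2^b>3/2$.
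\end{proof}

Now start with a smooth, compactly supported $g_0=g_0(v)$. For $n=1,2,\dots$ take a transition from $g_{n-1}$, which may depend on all earlier choices, and select one of its terms. Denote the field, the scattering map and the outgoing profile of this term by $\tilde E_n$, $S_n$ and $g_n$. Put $\Theta_n=S_n\circ\dots\circ S_1$ and $\Theta_0=\mathrm{id}$.

\begin{theorem}\label{shadow}
Fix $R>0$ and $\delta\in(0,1)$. Let the index selected at each step exceed a bound determined by the current transition and the earlier choices. Assume that, along a subsequence, the functions $g_n\circ\Theta_n$ are bounded by $R$, are supported in $|v|\leq R$, and converge uniformly to a function $\Gamma$.

Then there exist times $\tau_n\to\infty$, a continuous surjection $H$ of the phase space with $|H-\mathrm{id}|\leq\delta$, and a solution of (\ref{vp}) on $[\tau_1,\infty)$ whose profile at $\tau_1$ is $\Gamma\circ H$. If a characteristic has the free coordinates $z$ at time $\tau_1$, then on $[\tau_n,\tau_{n+1}]$ its velocity is within $3$ of the velocity of $\Theta_n(H(z))$. On the same interval $\|E-\tilde E_n\|_\infty\leq\exp(-t^b/4)$.
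\end{theorem}

\begin{proof}
For the terms of a given transition, $|D\tilde\Psi_t^{-1}|\leq C\jb{t}^2$ at $t\geq0$, uniformly in $\nu$. Indeed, in the coordinates $(x-(t-T)v,v)$ this derivative is bounded by virtue of (T1), and it differs from the identity by $O(T^{-2})$ for $t\leq T/2$. The change to the free coordinates costs a factor $O(T^2)$. Therefore, under the conclusion of Lemma \ref{interval}, every true characteristic $z(t)$, written in the free coordinates, satisfies
\begin{equation}\label{var}
\left|\frac{d}{dt}\tilde\Psi_t^{-1}(z(t))\right|\leq Ct^3\exp(-t^b/4).
\end{equation}

Let $\Lambda_n\geq1$ be the largest of the Lipschitz constants of $\Theta_j^{\pm1}$, $j\leq n$, and put $\varepsilon_n=2^{-n}\delta/(3\Lambda_{n-1}^2)$. When the $n$-th transition is given, we take $\tau_n\geq2\tau_{n-1}$ so large that Lemma \ref{interval} applies with $\tau=\tau_n$ and with $R+n+1$ in place of $R$, and the integral of the right-hand side of (\ref{var}) over $[\tau_n,\infty)$ is less than $\varepsilon_n$. We also require that, for the term selected at the previous step, $\tilde\Psi_{\tau_n}^{-1}$ is $\varepsilon_{n-1}$-close to $S_{n-1}^{-1}$ and
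\begin{equation}\label{jump}
\|\tilde f(\tau_n)-g_{n-1}(x-\tau_nv,v)\|_{H^{-1}}\leq\tfrac14\exp(-\tfrac32\tau_n^b).
\end{equation}
This is possible by (T1), as $a>b$. After that, we select a term of the $n$-th transition for which (\ref{jump}) holds as well and $\tilde\Psi_{\tau_n}^{-1}$ is $\varepsilon_n$-close to the identity. By (T1) and (T2), all large indices will do.

Let $N$ belong to our subsequence, and let $f^N$ be the solution equal to $\tilde f_N$ at time $\tau_{N+1}$. It is smooth and global, since $\|E\|_\infty\leq C(1+Q)$ in dimension two (cf.\ \cite{UO}). We apply Lemma \ref{interval} on $[\tau_n,\tau_{n+1}]$ for $n=N,\dots,1$. By (\ref{jump}), the first inequality in (\ref{close}) supplies the assumption on $h$ for the next interval. For a characteristic $z(t)$ put $\zeta_n=\Theta_n^{-1}(z(\tau_{n+1}))$. By (\ref{var}), $|S_n^{-1}(z(\tau_{n+1}))-z(\tau_n)|\leq3\varepsilon_n$, whence
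\begin{equation}\label{zeta}
|\zeta_n-\zeta_{n-1}|\leq2^{-n}\delta/\Lambda_{n-1},\qquad |z(\tau_n)-\Theta_{n-1}(\zeta_N)|\leq\delta.
\end{equation}
On this characteristic $f^N=g_N(\Theta_N(\zeta_N))$, and each $S_j$ changes velocities by at most $1$. Thus, (\ref{zeta}) also supplies the assumption on the support.

On bounded time intervals the densities and currents of $f^N$ are bounded uniformly in $N$. The fields are therefore equicontinuous and uniformly log-Lipschitz in $x$. Along a further subsequence they converge, together with their flows. By (\ref{zeta}), the maps $z(\tau_1)\mapsto\zeta_N$ then converge uniformly to a continuous map $H$ with $|H-\mathrm{id}|\leq\delta$, which is surjective by the Brouwer theorem. Hence $f^N$ converges to a solution with the stated initial profile, and the remaining claims follow from (\ref{zeta}), (\ref{close}) and (T1).
\end{proof}

\section{One-dimensional pulses}\label{one}
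Fix $\gamma_0,\gamma_1$ with $a<\gamma_0<\gamma_1<1$. Let $\G$ be the class of compactly supported functions whose derivatives of order $n$ are bounded by $C^{n+1}n!^{1/\gamma}$ for some $C$ and some $\gamma>\gamma_0$. A family is bounded in $\G$ if it admits common $C$, $\gamma$ and a common compact support. A sequence converges in $\G$ if it is bounded in $\G$ and converges weakly. We use the norms
$$\|G\|_{\gamma,\lambda}=\|e^{\lambda\jb{\xi}^\gamma}\hat G(\xi)\|_{L^2},\qquad \|G\|=\|G\|_{\gamma_0,5}.$$
Convergence in $\G$ implies convergence in every $C^m$, and in $\|\cdot\|_{\gamma,5}$ for all $\gamma$ close to $\gamma_0$.

Consider system (\ref{vp}) in dimension one, with the position $y\in\T$, the velocity $u$ and the field $\EE$. The profile $G(t,y,u)$ satisfies
\begin{equation}\label{oned}
\partial_tG+\EE(t,y+tu)(\partial_u-t\partial_y)G=0,\qquad ij\hat\EE_j(t)=\sigma\hat G(t,j,jt)\quad(j\neq0).
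\end{equation}
We denote its scattering map by $\mathsf{S}=(Y,U)$. Note that $G(-t,-y,u)$ is a solution as well. We call it the reversed solution. Its incoming profile is $G^+(-y,u)$, and its scattering map is $\mathsf{S}^{-1}$ conjugated by $y\mapsto-y$.

We call $G^-\in\G$ \emph{admissible} if it is supported in $|u|\leq3$ and $\|G^-\|<\varepsilon_0$, where $\varepsilon_0$ is a sufficiently small constant. The next lemma is a version of nonlinear Landau damping \cite{MV,BMM,GNR} on the whole time axis. A scattering operator in the Gevrey-3 class was constructed in \cite{IPWW}. We need faster decay, so we give a proof, based on the weighted estimates of \cite{BMM,GNR}.

\begin{lemma}\label{pulse1}
(i) Every admissible $G^-$ is the incoming profile of a solution of (\ref{oned}), which we call a pulse, with
$$\|\EE(t)\|_{C^m}\leq C_m\|G^--\bar G^-\|\exp(-|t|^{\gamma_0}).$$
The map $\mathsf{S}^{-1}$ is Gevrey of an order less than $1/\gamma_0$. If admissible profiles converge in $\G$ to an admissible one, then $G^+$ converges in $\G$, and $\EE$ and $\mathsf{S}-\mathrm{id}$ converge in every $C^m$.

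(ii) Let real functions $\Phi(u)$ and $K(y,u)=\sum_{0<|j|\leq4}K_j(u)e^{ijy}$ be supported in $|u|\leq2$ and range over bounded subsets of $\G$, with $\|\Phi\|\leq\varepsilon_0/2$. Put
\begin{equation}\label{hK}
h(y,u)=\sum_j\frac{ij|j|}{2\pi}\left(\sigma+\int_0^\infty se^{ijsu}\hat\Phi(js)\,ds\right)K_j(u)e^{ijy}.
\end{equation}
Then, as $\theta\to0$, the pulse with $G^-=\Phi+\theta h$ satisfies
\begin{equation}\label{expan}
U=u+\theta K+O(\theta^2),\quad Y=y+O(\theta),\quad G^+=\Phi+\theta(h-K\Phi')+O(\theta^2)
\end{equation}
in every $C^m$, uniformly in $\Phi$ and $K$. For small $\theta$ the profile $G^+(-y,u)$ is admissible, and its pulse is the reversed solution.
\end{lemma}

\begin{proof}
Take $\gamma\in[\gamma_0,\gamma_1]$ such that $\|G^-\|_{\gamma,5}<\varepsilon_0$; all $\gamma$ close to $\gamma_0$ will do. The constants in the estimates below do not depend on $\gamma$. Let $\lambda(t)$ decrease from $4$ to $3$ on $\R$, with $\dot\lambda=-c\jb{t}^{-9/8}$, and put
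$$\mathcal{A}_t(\xi)=e^{\lambda(t)\jb{\xi}^\gamma},\qquad |\EE|_*=\sup_{t,\,j\neq0}\jb{t}^4\mathcal{A}_t(j,jt)\,|j\hat\EE_j(t)|.$$
We also use the weaker norms obtained by replacing $\lambda$ with $\lambda-2$; the same estimates hold for them. Since $(p+q)^\gamma\leq p^\gamma+\gamma q^\gamma$ for $0\leq q\leq p$, we have, for every $M$,
\begin{equation}\label{sub}
\mathcal{A}_t(\zeta+\xi')\leq C_M\mathcal{A}_t(\zeta)\mathcal{A}_t(\xi')\min(\jb\zeta,\jb{\xi'})^{-M}.
\end{equation}

Let a field with $|\EE|_*\leq\varepsilon_1$ be given. The transport equation in (\ref{oned}) reads
$$\partial_t\hat G(\xi)=-i\sum_{l\neq0}(\eta-jt)\hat\EE_l\,\hat G(\xi'),\qquad \xi=(j,\eta),\quad\zeta=(l,lt),\quad\xi'=\xi-\zeta.$$
Its generator is skew-symmetric, so only the commutator with $\mathcal{A}_t$ enters the weighted energy estimate. We have $|\eta-jt|\leq\jb{t}|\xi'|$ and
$$|\xi'|\,|\mathcal{A}_t(\xi)-\mathcal{A}_t(\xi')|\leq C\mathcal{A}_t(\zeta)\mathcal{A}_t(\xi')\left(\jb{\xi}^{\gamma/2}\jb{\xi'}^{\gamma/2}\jb\zeta^{-2}+\jb{\xi'}^{-2}\right).$$
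This follows from (\ref{sub}), together with the mean value theorem when $|\zeta|\leq|\xi'|/2$. As the sequence $1/l$ is square summable, Young's inequality gives
$$\frac12\frac{d}{dt}\|\mathcal{A}_t\hat G\|_{L^2}^2\leq\left(\dot\lambda+C\varepsilon_1\jb{t}^{-3}\right)\|\jb\xi^{\gamma/2}\mathcal{A}_t\hat G\|_{L^2}^2\leq0$$
for small $\varepsilon_1$. The computation is justified by truncating the equation in frequency. Thus,
\begin{equation}\label{energy}
\|\mathcal{A}_t\hat G(t)\|_{L^2}\leq\|G^-\|_{\gamma,4}.
\end{equation}
Since $G(t)$ is supported in $|u|\leq4$, it is unchanged on multiplication by a fixed Gevrey cut-off. Hence $\sup\mathcal{A}_t|\hat G|\leq C\|\mathcal{A}_t\hat G\|_{L^2}$.

The density of $G$ is given by
\begin{equation}\label{dens}
\hat G(t,j,jt)=\hat G^-(j,jt)-i\sum_{l\neq0}\int_{-\infty}^tj(t-s)\hat\EE_l(s)\hat G(s,j-l,jt-ls)\,ds.
\end{equation}
Now let $\xi=(j,jt)$, $\zeta=(l,ls)$, $\xi'=\xi-\zeta$, and $\Pi=\exp(-(\lambda(s)-\lambda(t))\jb\xi^\gamma)$. We claim that, for large $M$,
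\begin{equation}\label{echo}
\sum_{l\neq0}\int_{-\infty}^t\frac{|j|\jb{t}^4}{|l|\jb{s}^4}\,(t-s)\,\Pi\,\min(\jb\zeta,\jb{\xi'})^{-M}ds\leq C.
\end{equation}
Where $|\zeta|\leq|\xi'|$, we have the factor $(|l|\jb{s})^{-M}$. The integral of $|j|(t-s)\Pi$ over $t-s\leq1$ is at most $C|j|^{1-2\gamma}\jb{t}^{9/4}$. For $t-s\geq1$ we have $\Pi\leq C\jb{s}^9\jb\xi^{-6}$, as $\gamma\geq3/4$, while $|j|\jb{t}^4(t-s)\leq C\jb\xi^5\jb{s}$. This settles the first region.

Where $|\xi'|<|\zeta|$, both $|j|/|l|$ and $\jb{t}/\jb{s}$ are $O(\jb{\xi'})$. Since $\sum_l\int|l|\jb{\xi'}^{-3}ds\leq C$, it suffices to check that $(t-s)\Pi\leq C|l|\jb{\xi'}^3$. The identity
$$l(t-s)=(jt-ls)-(j-l)t$$
gives $|l|(t-s)\leq|\xi'|\jb{t}$. It also gives the required bound at once if $\jb{t}\leq2j^2$ or $|(j-l)t|\leq2|jt-ls|$. In the remaining case $t-s\geq|t|/(2|l|)$, so
$$-\log\Pi\geq c\,|l|^{-1}\jb{t}^{-1/8}(|j|\jb{t})^{3/4}\geq c\,\jb{t}^{1/2}/\jb{\xi'}.$$
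Then $\Pi\leq C\jb{\xi'}^2/\jb{t}$, and (\ref{echo}) is proved.

Let $\mathcal{T}\EE$ be the field generated by $G$. By (\ref{sub}) and (\ref{echo}), the sum in (\ref{dens}) contributes at most $C|\EE|_*\sup_t\|\mathcal{A}_t\hat G\|_{L^2}$ to $|\mathcal{T}\EE|_*$. Therefore,
$$|\mathcal{T}\EE|_*\leq C\|G^--\bar G^-\|_{\gamma,5}+C\varepsilon_0|\EE|_*,$$
and $\mathcal{T}$ preserves the ball $|\EE|_*\leq\varepsilon_1$ if $\varepsilon_0$ is small. For two fields, the difference of the profiles solves the transport equation with the source $(\EE_2-\EE_1)(\partial_u-t\partial_y)G_2$. In the weaker norms this source is at most $C\varepsilon_0\jb{t}^{-3}|\EE_1-\EE_2|_*$, because (\ref{energy}) absorbs the extra derivative. The two estimates above now show that $\mathcal{T}$ is a contraction in the weaker norm, in which the ball is complete. Its fixed point is the pulse. It depends on $G^-$ in a Lipschitz way, and it does not depend on $\gamma$, since it is unique in the ball with $\gamma=\gamma_0$. We take $\gamma>\gamma_0$ and apply the linear estimate (\ref{energy}) to $e^{iy}$ and $u$, multiplied by Gevrey cut-offs. This gives the regularity of $\mathsf{S}^{-1}$, and (i) follows.

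In case (ii) we have $|\EE|_*=O(\theta)$, and $G-\Phi=O(\theta)$ in the weaker norm. Hence $\EE=\theta\EE^1+O(\theta^2)$ in that norm, where $\EE^1$ solves the linear equation obtained by putting $h$ and $\Phi$ in place of $G^-$ and $G$ on the right-hand side of (\ref{dens}). By (\ref{hK}), its solution is $\hat\EE^1_j(t)=\frac{|j|}{2\pi}\hat K_j(jt)$. Thus $\int\EE^1(t,y+tu)\,dt=K(y,u)$, and (\ref{expan}) follows by integrating the characteristic equations. Finally, these bounds hold with a fixed $\gamma>\gamma_0$. Therefore $\|G^+-\Phi\|=O(\theta)$, and the field of the reversed solution lies in the ball with $\gamma=\gamma_0$, where the fixed point is unique.
\end{proof}

\section{Plane pulses and the removal of echoes}\label{plane}
A non-negative profile $g\in\G$ on $\T^2\times\R^2$ with $\kappa(\bar g)>0$ will be called a \emph{state}. We need three kinds of transitions between states. The simplest is the addition of a \emph{layer}: $\tilde E_\nu=0$ and $g_\nu^\pm=g+\nu^{-1}\mathsf{L}(v)$, where $0\leq\mathsf{L}\in\G$. Here and below we discard finitely many terms when necessary.

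Let $\omega$ be a unit vector parallel to an integer one. Write $u=v\cdot\omega$ and $w=v\cdot\omega^\perp$. For $g=\sum_lg_l(v)e^{il\cdot x}$ define the marginal
$$M_\omega g(x,u)=\sum_{l\in\Z^2\cap\R\omega}e^{il\cdot x}\int g_l\,dw.$$
We call $g$ \emph{flat} in the direction $\omega$ if $M_\omega g$ does not depend on $x$. For functions of $v$ with a common compact support, we say that $\mu_\nu\to\mu$ \emph{along} $\omega$ if $\mu_\nu\to\mu$ weakly, the derivatives $\partial_w^i\mu_\nu$ with $0\leq i\leq3$ are bounded in $L^2$, and $M_\omega\mu_\nu\to M_\omega\mu$ in $\G$.

\begin{lemma}\label{along}
If $\mu_\nu\to\mu$ along $\omega$, then $\kappa(\mu_\nu)\to\kappa(\mu)$.
\end{lemma}

\begin{proof}
Put $\rho_\nu=\mu_\nu-\mu$. By (\ref{pennorm}), we need to show that $[\rho_\nu]\to0$. The vectors $m$ parallel to $\omega$ involve only the marginal. For the others, $|m\cdot\omega^\perp|\geq c$, so $|\hat\rho_\nu(mt)|\leq C\jb{t}^{-3}$. Also, $\int|\hat\rho_\nu(mt)|^2dt\leq C/|m|$ by the Plancherel theorem. Hence $\int t|\hat\rho_\nu(mt)|dt$ is small for large $|m|$, uniformly in $\nu$. For each fixed $m$ it tends to zero by dominated convergence.
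\end{proof}

Take $k\in\Z^2$ with $k=|k|\omega$. A function $r(y,u)\geq0$ with $r-1\in\G$ and $\bar r=1$ will be called a \emph{factor}. Let $g$ be a flat state, $M_\omega g=|k|^2\Phi(u)$, and let $G^-=\Phi r$ be admissible. Using the corresponding pulse, a time $T$ and a phase $y_0$, we define a \emph{plane pulse}:
\begin{equation}\label{pp}
\begin{gathered}
\tilde E(t,x)=k\,\EE(|k|(t-T),k\cdot x-y_0),\\
g^-=g\cdot r(y,u),\qquad y=k\cdot(x+Tv)-y_0.
\end{gathered}
\end{equation}
Its scattering map is
\begin{equation}\label{S}
S(x,v)=\left(x+\left(\frac{Y-y}{|k|}-T(U-u)\right)\omega,\ \ v+(U-u)\omega\right).
\end{equation}
As $M_\omega g^-=|k|^2G^-(y,u)$, the marginal of $\tilde f$ is the rescaled one-dimensional pulse. Therefore, only the frequencies $m$ not parallel to $\omega$ contribute to the defect. For them $|m\cdot\omega^\perp|\geq1/|k|$. The flow commutes with translations of $x$ and $v$ along $\omega^\perp$, and the $m$-th coefficient of the density is the Fourier transform of the profile at $(m,mt)$. Thus,
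\begin{equation}\label{defect}
D(t)\leq C\inf_n(|k|/t)^n\|\partial_w^ng^-\|_{L^2}\leq C\exp(-c(t/|k|)^{\gamma_0})
\end{equation}
for all $t>0$, uniformly in $T$. In other words, a flat state produces no echoes. Define the operator
\begin{equation}\label{P}
P\mu=\overline{(\mu r)\circ\mathsf{S}^{-1}},
\end{equation}
where $w$ is a parameter and the average is taken over $y$.

\begin{lemma}\label{pulse2}
Let $\kappa(P\bar g)>0$. For any $T_\nu\to\infty$ and any phases $y_0$, the plane pulses (\ref{pp}) form a transition from $g$. The profiles $g_\nu^+$ are states, and $\bar g_\nu^+\to P\bar g$ along $\omega$.
\end{lemma}

\begin{proof}
By the Riemann--Lebesgue lemma,
$$\int g(x,v)\varphi(x,v,y)\,dx\,dv\to\frac1{2\pi}\int g(x,v)\varphi(x,v,y')\,dx\,dv\,dy'$$
for every smooth $\varphi$ periodic in its last argument. With $\varphi=\varphi_0(x,v)r(y,u)$, this gives (T2). Since $S$ preserves volume, the choice $\varphi=\varphi_0(U(y,u),w)r(y,u)$ shows that $\bar g_\nu^+\to P\bar g$ weakly. The $w$-derivatives of $g^\pm_\nu$ are bounded, and $M_\omega\bar g_\nu^\pm=|k|^2\bar G^\pm$ does not depend on $\nu$. Thus $\bar g_\nu^-\to\bar g$ and $\bar g^+_\nu\to P\bar g$ along $\omega$, and Lemma \ref{along} gives (T3). Property (T4) follows from (\ref{defect}). Property (T1) and the inclusion $g_\nu^+\in\G$ follow from Lemma \ref{pulse1}.
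\end{proof}

The third transition makes a state flat. We fix, for the rest of the paper, an integer $B\geq4$ such that $(1-2/B)\gamma_0>a$ and $B/(B+1)>\gamma_0$.

\begin{lemma}\label{clean}
Let a state $g$ be supported in $|u|<2$ and be positive for $|v|\leq R$, and let $g-\bar g$ be supported in $|u|<R$. There is a transition from $g$ such that the profiles $g_\nu^+$ are states, flat in the direction $\omega$, and $\bar g_\nu^+\to\bar g$ along $\omega$. Moreover, $g_\nu^-\to g$ uniformly, $\operatorname{supp}g_\nu^-\subset\operatorname{supp}g$, and both $\sup|\tilde E_\nu|$ and $\int\|\tilde E_\nu\|_\infty dt$ tend to zero.
\end{lemma}

\begin{proof}
Choose a small $d_0>0$ and a unit vector $\omega'\neq\omega$, close to $\omega$, such that $|v\cdot\omega|$ and $|v\cdot\omega'|$ are less than $R-4d_0$ on the support of $g-\bar g$, and $|v\cdot\omega'|<2$ on the support of $g$. Take primitive vectors $k_\nu\in\Z^2$ with $q=|k_\nu|\to\infty$ and $\omega_\nu=k_\nu/q\to\omega'$. Let $\chi\in\G$ be supported in $[-d_0,d_0]$, with $\int\chi=1$, and put
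$$g'=g-\chi(v\cdot\omega_\nu^\perp)\,M_{\omega_\nu}(g-\bar g).$$
The subtracted term is bounded in $\G$ and is supported in $|v|\leq R-3d_0$. Its frequencies are non-zero multiples of $k_\nu$, so it is $O(q^{-\infty})$ in every $C^m$. Thus $g'$ is a state, it is flat in the direction $\omega_\nu$, and $\bar g'=\bar g$.

Let $\psi\in\G$ be positive on $[-R+4d_0,R-4d_0]$ and supported in $(-R,R)$. Apply Lemma \ref{pulse1}(ii) with
$$\Phi=q^{-2}M_{\omega_\nu}\bar g,\qquad K=\psi\cos y,\qquad\theta=q^{-3}.$$
As $\Phi\geq cq^{-2}$ on the support of $\psi$, the function $r=1+\theta h/\Phi$ is a factor, and $r-1\to0$ in $\G$. Consider the plane pulse on $g'$ with this factor, the vector $k_\nu$ and $T=q^B$. Its field is $O(1/q)$ in $C^1$, satisfies (T1), and has $\int\|\tilde E\|_\infty dt=O(\theta)$. Let $g''=(g'r)\circ S^{-1}$.

We claim that $M_\omega g''$ is bounded in $\G$, and that
\begin{equation}\label{claim}
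\mathsf{m}_\nu:=M_\omega(g''-\bar g'')\to0\quad\mbox{in }\G.
\end{equation}
The derivatives in $x$ and $v$ along $\omega_\nu^\perp$ commute with the multiplication by $r$ and with the composition with $S^{-1}$. So, these derivatives of $g''$ obey uniform Gevrey bounds. The operator $M_\omega$ turns them into the derivatives along $\omega$, multiplied by the number $\omega\cdot\omega_\nu^\perp$, which stays away from zero. This proves the boundedness.

To prove weak convergence, take an integer vector $l\neq0$ parallel to $\omega$ and a smooth function $\varphi(v)$. By (\ref{S}) and (\ref{expan}),
$$\int g''e^{-il\cdot x}\varphi\,dx\,dv=\int g\,e^{-il\cdot x}\varphi\,\Xi\,dx\,dv+o(1),\qquad \Xi=e^{i(l\cdot\omega_\nu)T\theta(\psi\cos y+O(\theta))},$$
where the remainder in the exponent is $O(\theta)$ in $C^2$ with respect to $y$. For a fixed $v$, the function $\Xi$ depends on $x$ only through $k_\nu\cdot x$. Hence the average over $x$ of $ge^{-il\cdot x}\Xi$ equals $g_l(v)$ times the average of $\Xi$ over $y$, up to $o(1)$. On the support of $g_l$ we have $\psi\geq c$, and $|l\cdot\omega_\nu|T\theta\to\infty$. The average of $\Xi$ therefore tends to zero by the van der Corput lemma, which proves (\ref{claim}).

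The function $(\bar gr)\circ S^{-1}$ has frequencies in $\Z k_\nu$ only, so it does not contribute to $\mathsf{m}_\nu$. Consequently, $\mathsf{m}_\nu$ is supported in $|u|\leq R-2d_0$, and $\mathsf{c}_\nu=\mathsf{m}_\nu\chi(w)$ is supported in $|v|\leq R-d_0$. We keep the field and put
$$g_\nu^-=g'r-\mathsf{c}_\nu\circ S,\qquad g_\nu^+=g''-\mathsf{c}_\nu.$$
Then $g_\nu^+\in\G$ is flat in the direction $\omega$. The profile $g_\nu^-$ tends uniformly to $g$, is non-negative, and is supported in $\operatorname{supp}g$.

All frequencies $m$ of $\mathsf{c}_\nu$ satisfy $|m\cdot\omega_\nu^\perp|\geq c$, and the flow preserves this property. So, the correction does not affect the averages $\bar g_\nu^\pm$, and its contribution to the defect obeys (\ref{defect}) with $|k|$ replaced by a constant. For the term $g'r$ and $t\geq\sqrt T$, property (T4) follows from (\ref{defect}), as $t/q\geq t^{1-2/B}$. For $0\leq t\leq\sqrt T$ the field and its effect on the profile are $O(\exp(-T^a))$, and it remains to estimate the density under free transport. The family $g'$ is bounded in $\G$, so it satisfies the required bound. The function $g'(r-1)$ is a sum of two such families multiplied by $e^{\pm iy}$. Its density is given by their Fourier transforms at the points $(l,lt\mp k_\nu(T-t))$, $l\in\Z^2$, which have length at least $c\sqrt T$. This proves (T4).

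Finally, $\bar g^\pm_\nu\to\bar g$ in $C^3$. Indeed, the contribution of $\bar g$ to these averages converges by (\ref{expan}). In $g'-\bar g$ only the frequencies in $\Z k_\nu$ contribute; they are $O(q^{-\infty})$, while the derivatives of $y$ and $S^{-1}$ grow polynomially in $q$. This gives (T3) and, since $M_\omega g''$ is bounded in $\G$, the convergence along $\omega$.
\end{proof}

The three transitions allow us to disregard the $x$-dependence of the states. Fix $k$ and a homogeneous state $\mu_0=\mu$. Given factors $r_1,\dots,r_J$, define inductively $\Phi_{j-1}=|k|^{-2}M_\omega\mu_{j-1}$ and $\mu_j=P_j\mu_{j-1}$, where $P_j$ is the operator (\ref{P}) for the factor $r_j$ and the pulse with $G^-=\Phi_{j-1}r_j$. We call $(r_1,\dots,r_J)$ a \emph{program} for $\mu$ if all these profiles are admissible and all $\mu_j$ are Penrose-stable.

Let $\EE_j$ and $(Y_j,U_j)$ be the fields and the scattering maps of the program. A number $u_0$ and arbitrary phases $y_1,\dots,y_J$ define a \emph{path} and its \emph{weight}:
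$$u_j=U_j(y_j,u_{j-1}),\qquad W=\prod_{j=1}^Jr_j(y_j,u_{j-1}).$$
The \emph{spread} of the program is $\sum_j\sup\,(|U_j|-\max(|u|,1))_+$.

\begin{lemma}\label{realise}
Let a state $g$ be supported in $|u|<R$, where $1\leq R<R+\delta<2$, and let a program for $\bar g$ have spread less than $\delta$. For every $\varepsilon>0$ there is a finite chain of transitions starting at $g$ for which the following holds, provided the indices are taken large enough one after another.

To every point $z=(x,v)$ there corresponds a path with $u_0=v\cdot\omega$ such that the velocities of the successive images of $z$ are within $\varepsilon$ of $v+(u_j-u_0)\omega$, where $j$ is the number of factors used so far. The final state $g'$ and the composition $\Theta$ of the scattering maps satisfy
$$|g'(\Theta(z))-Wg(z)|<\varepsilon.$$
For one marked point the phases of the path can be prescribed. The fields are bounded by $|k|\max_j\sup|\EE_j|+\varepsilon$. Apart from being moved by the scattering maps, the support is enlarged only by layers contained in $|v|<R+\delta$.
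\end{lemma}

\begin{proof}
Let $\mu^\nu\to\mu$ along $\omega$, with supports in $|u|<R$. By Lemma \ref{pulse1}(i), the first pulses converge, and $\mu_1^\nu\to\mu_1$ along $\omega$. We repeat this argument and use Lemma \ref{along}. It follows that a program for $\mu$ is a program for $\mu^\nu$ when $\nu$ is large, and that its fields, spread, paths and weights converge uniformly.

Add a layer which is positive for $|v|\leq R$ and is supported in a slightly larger ball. Next, make the state flat by Lemma \ref{clean}. If the indices are large, these two transitions change the values of the profile along trajectories, the velocities and the data of the program arbitrarily little. Now apply Lemma \ref{pulse2} with the factor $r_1$, and choose $y_0$ so that the image of the marked point has the prescribed phase. By (\ref{pp}) and (\ref{S}), this performs the first step of a path and multiplies the profile by $r_1$. For a large index, $(r_2,\dots,r_J)$ is a program for the new average, with data arbitrarily close to the original ones. The bound $R$ has increased by the first term of the spread plus an arbitrarily small amount. The lemma follows by induction on $J$.
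\end{proof}

\section{A moving resonance and the velocity drift}\label{drift}
A pulse of amplitude $\theta$ changes both the velocity and the weight by $O(\theta)$. We need about $1/\theta$ pulses for which the changes of velocity add up, while all weights stay close to $1$. We also have to keep the marginals admissible, although every pulse reduces their regularity. We achieve this by following each pulse with its reverse.

Let $1\leq R'<R<2$. Take $\Lambda\in\G$ which is positive on $(-R,R)$, vanishes elsewhere, and equals $\exp(-(R-|u|)^{-B})$ for $R'\leq|u|<R$; such a function exists by the choice of $B$. We say that a state $g$ has a \emph{standard edge} if
\begin{equation}\label{edge}
g=g_*+c_*\Lambda(u)\chi(w),
\end{equation}
where $g_*\geq0$ is supported in $|u|<R'$, $c_*>0$, $0\leq\chi\in\G$ and $\int\chi=1$. Note that in this case $g\leq CM_\omega\bar g$.

\begin{lemma}\label{sweep}
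Let $g$ have a standard edge, $\mu=\bar g$, $0<p<p'<1$ and $\delta>0$. There exist an integer vector $k=|k|\omega$ and a program for $\mu$, whose spread and fields $|k|\,|\EE_j|$ are less than $\delta$, such that

(a) $M_\omega\mu(u_0)\,|W-1|<\delta$ for every path;

(b) every path either stays within $\delta$ of $u_0$, or lies in $(p-\delta,p'+\delta)$ and satisfies $u_j>u_i-\delta$ for $j>i$;

(c) there is a path which starts at $p$ and ends within $\delta$ of $p'$.
\end{lemma}

\begin{proof}
We choose, in this order, a large $|k|$ and small numbers $\eta$, $\ell$ and $\theta$. The constants in $O(\theta)$ and $O(\theta^2)$ may depend on the earlier choices. Put $\Phi=|k|^{-2}M_\omega\mu$, so $\|\Phi\|\leq\varepsilon_0/2$.

\emph{The pulses.} For $s\in[p,p']$ let
$$K_s^0(y)=\cos y\,(1+\alpha\sin^3y)=\cos y+\alpha\left(\tfrac14\sin2y-\tfrac18\sin4y\right),$$
and let $h_s^0(y,u)$ be given by (\ref{hK}) with $K=K_s^0$. We determine $\alpha=\alpha(s)$ from the condition
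\begin{equation}\label{alpha}
h_s^0(0,s)+h_s^0(\pi,s)+\Phi'(s)=0.
\end{equation}
The first harmonic drops out, and (\ref{alpha}) takes the form $\alpha(\sigma+O(|k|^{-2}))=\pi\Phi'(s)$. So $\alpha$ is continuous, and $|\alpha|\leq1/4$ for large $|k|$. Then
\begin{equation}\label{max}
K_s^0(0)=1,\qquad K_s^0(\pi)=-1,\qquad |K_s^0(y)|\leq1-\tfrac14\sin^2y.
\end{equation}
Let $\psi\in\G$ take values in $[0,1]$, equal $1$ near zero, and be supported in $[-1,1]$. We multiply $K_s^0$ and $h_s^0$ by $\psi((u-s)/\ell)$ to obtain functions $K_s$ and $h_s$, which are again related by (\ref{hK}).

Let $2n\theta=p'-p$ and $s_i=p+2i\theta$, $0\leq i<n$. The $i$-th \emph{pair} consists of the pulse with $G^-=\Phi+\theta h_{s_i}$ and its reverse. The first pulse takes the marginal $\Phi$ to $\bar G^+=\Phi+O(\theta^2)$, and the second restores $\Phi$ exactly. The corresponding factors are
\begin{equation}\label{factors}
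r=1+\frac{\theta h_{s_i}}{\Phi},\qquad r'=1+\zeta_i(u)\,\frac{G^+(-y,u)-\bar G^+(u)}{\bar G^+(u)}.
\end{equation}
Here $\zeta_i$ is a cut-off which differs from $1$ only very near the ends of the support of $\bar G^+$ and outside this support. We first study the paths defined by the exact pairs, with the weights given by (\ref{factors}). The effect of the cut-offs on the pulses is dealt with afterwards. Until then, $u_i$ denotes the velocity before the $i$-th pair.

\emph{Paths away from the edge.} A passage through a pair has the form $u\mapsto u'\mapsto u''$, where $u'=U(y,u)=U(y',u'')$ with arbitrary $y,y'$. By (\ref{expan}),
\begin{equation}\label{step}
u''=u+\theta(2-\lambda)+O(\theta^2),\qquad \lambda=2-K_s(y,u)+K_s(y',u)\geq0.
\end{equation}
Let $|u_0|\leq(R+R')/2$. The weight of this passage is
\begin{equation}\label{wt}
\frac{G^-(y,u)}{\Phi(u)}\cdot\frac{G^-(y',u'')}{\bar G^+(u')}=1+\frac{\theta\mathcal{J}}{\Phi(u)}+O(\theta^2),
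\end{equation}
where $\mathcal{J}=h_s(y,u)+h_s(y',u)-K_s(y',u)\Phi'(u)$. The function $\mathcal{J}$ is the product of $\psi((u-s)/\ell)$ and a continuous function which does not depend on $\ell$. By (\ref{alpha}), the latter vanishes at $(y,y',u)=(0,\pi,s)$. By (\ref{max}), $\lambda$ can be small only when $(y,y')$ is close to $(0,\pi)$. Therefore, for all small $\ell$,
\begin{equation}\label{J}
|\mathcal{J}|\leq\eta+C_\eta\lambda,
\end{equation}
with $C_\eta$ independent of $\ell$.

By (\ref{step}), the numbers $\Delta_i=u_i-s_i$ satisfy $\Delta_{i+1}=\Delta_i-\theta\lambda_i+O(\theta^2)$. Thus, they are non-increasing up to a total error $O(\theta)$: a particle which falls behind the resonance cannot catch up with it. If $|\Delta_i|>\ell$, then $\mathcal{J}_i=0$ and $u_{i+1}=u_i+O(\theta^2)$. Between the first and the last $i$ with $|\Delta_i|\leq\ell$ we have $|\Delta_i|\leq\ell+O(\theta)$, and the sum of $\theta\lambda_i$ over this range is at most $2\ell+O(\theta)$. This proves (b) for all paths, as (\ref{step}) holds for every $u$. It also follows from (\ref{J}) that
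$$\sum_i\theta|\mathcal{J}_i|\leq\eta+C_\eta(2\ell+O(\theta)).$$
Since $\Phi\geq c>0$ on $[-1,1]$, formula (\ref{wt}) gives (a) for the paths under consideration. For the path with $u_0=p$ and $(y,y')=(0,\pi)$ in each pair we obtain, by induction, $\Delta_i=O(i\theta^2)$ and $\lambda_i=0$. This gives (c).

\emph{Paths near the edge.} Let $|u_0|\geq(R+R')/2$. In this region $\Phi(u)$ is a constant multiple of $\exp(-(R-|u|)^{-B})$, the first factor in (\ref{factors}) equals $1$, and $U-u=O(\theta^2)$ in $C^1$. For each pair put
$$\varsigma(u')=\max\{R-|u|:\ U(y,u)=u'\mbox{ for some }y\}.$$
On the support of $\bar G^+$ this function is comparable with the distance to the end of the support. If $\varsigma>0$, then $G^+(\cdot,u')$ is comparable with its maximum on an interval of length $c\,\varsigma^{B+1}$. Hence
\begin{equation}\label{harn}
\Phi(u),\ \Phi(u'')\leq\max_yG^+(y,u')\leq C\varsigma(u')^{-B-1}\bar G^+(u').
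\end{equation}
Given thresholds $0<\varepsilon^0\leq\dots\leq\varepsilon^{n-1}\leq\theta$, we take $\zeta_i$ with values in $[0,1]$, equal to $1$ for $\varsigma\geq\varepsilon^i$ and to $0$ for $\varsigma\leq\varepsilon^i/2$. The weight of a passage is $1-\zeta_i+\zeta_i\Phi(u'')/\bar G^+(u')$.

If $d_1=R-|u_0|\geq\sqrt\theta$, the cut-offs equal $1$ along the path, and the logarithm of each weight is $O(\theta^2d_1^{-B-1})$. Thus $\log W=O(\sqrt\theta\,d_1^{-B})$, and $\Phi(u_0)|W-1|=O(\sqrt\theta)$.

If $d_1<\sqrt\theta$, let $\varsigma_i$ be the value of $\varsigma$ in the $i$-th passage, and let the minimum
$$\varsigma_*=\min_i\max(\varsigma_i,\varepsilon^i)\leq2\sqrt\theta$$
be first attained at $i_*$. By (\ref{harn}), every passage has weight at most $C\varsigma_*^{-B-1}$. For $i<i_*$ the monotonicity of the thresholds implies $\varsigma_i>\varepsilon^i$, so $\zeta_i=1$. For these $i$, by (\ref{harn}) again, the product of $\Phi(u_i)$ and the weight of the passage is at most $C\varsigma_*^{-B-1}\Phi(u_{i+1})$. Since $\Phi(u_{i_*})\leq C\exp(-\varsigma_*^{-B})$, we find that
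$$\Phi(u_0)W\leq C\exp(-\varsigma_*^{-B})\left(C\varsigma_*^{-B-1}\right)^n.$$
As $n\leq4\varsigma_*^{-2}$ and $B\geq4$, this tends to zero with $\theta$, and so does $\Phi(u_0)$. Thus, (a) holds for all paths, uniformly in the thresholds. The same estimates show that $\Phi(u_0)$ times the weight of any initial segment of a path is uniformly bounded.

\emph{The cut-offs.} Near each end of the support we obtain $\zeta_i$ by rescaling a fixed Gevrey function of order $1/\gamma'$, with $\gamma'$ close to $1$. Its $j$-th derivative is then at most $C^{j+1}(\varepsilon^i)^{-j}j!^{1/\gamma'}$. The function $G^+-\bar G^+$ is Gevrey of an order $1/\gamma<1/\gamma_0$ and vanishes beyond the ends. By Taylor's formula, where $\zeta_i\neq1$ its derivatives of order $m$ are at most $C^{m+j+1}(m+j)!^{1/\gamma}(\varepsilon^i)^j/j!$, for every $j$. By the Leibniz rule, $(1-\zeta_i)(G^+-\bar G^+)$ is bounded in the Gevrey class of order $1/\gamma+1/\gamma'-1<1/\gamma_0$. Hence $\bar G^+r'\to G^+(-y,u)$ in $\G$ as $\varepsilon^i\to0$.

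We now replace the exact reversed pulses by those generated by the factors (\ref{factors}), one at a time, starting with the last pair and recomputing the later pulses each time. When we reach the $i$-th pair, the later factors are already fixed. By Lemma \ref{pulse1}(i), as $\varepsilon^i\to0$ the replacement changes this pulse and all later ones arbitrarily little, and their profiles remain admissible. The replacement does not affect the weight accumulated up to and including the $i$-th pair, and the product of that weight and $\Phi(u_0)$ is bounded independently of the thresholds. So we can fix $\varepsilon^i$ such that the change in $\Phi(u_0)W$ is as small as we like, whatever thresholds are chosen for the earlier pairs. After $n$ steps we obtain pulses generated by the factors (\ref{factors}), which are arbitrarily close to the exact ones and satisfy (a)--(c). Their spread and fields are $O(\theta)$.

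\emph{Stability.} It remains to check that all $\mu_j$ are Penrose-stable. Write $\mu=\rho+|k|^2\Phi\chi$. By (\ref{edge}), $\rho$ is supported in $|u|\leq R'$, and $M_\omega\rho=0$. The operators $P_j$ act on the variable $u$ only, so
$$\mu_j=\rho_j+|k|^2\Phi_j\chi,\qquad \rho_j=P_j\cdots P_1\rho,\qquad M_\omega\rho_j=0.$$
As $r_j\geq0$ and $\bar r_j=1$, the operators $P_j$ do not increase the norm $\sum_{i\leq3}\|\partial_w^i\rho\|_{L^1}$. In this norm $P_j\rho-\rho=O(\theta^2)$, because the terms of first order in $\theta$ have zero average over $y$. Hence $\rho_j-\rho=O(\theta)$ in the same norm, which implies $[\rho_j-\rho]=O(\theta)$. Also, $\Phi_j-\Phi=O(\theta^2)$ in $C^3$. Thus $[\mu_j-\mu]=O(\theta)$, and stability follows from (\ref{pennorm}).
\end{proof}

We can now prove Theorem \ref{main}. System (\ref{vp}) and condition (\ref{pen}) are invariant under Galilean shifts and the scaling $f\mapsto c^{2-d}f(ct,x,v/c)$. We may therefore assume that $\mu$ is supported in $|v|<1$ and $\mu(0,1/2)>0$. After a mollification, which preserves stability by (\ref{pennorm}), we may also assume that $\mu\in\G$. Put $g_0=\mu$ and mark a point $z_*$ with the velocity $(0,1/2)$.

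We build the chain of transitions in blocks, and take all indices large enough for Theorem \ref{shadow} with the constant $R=4+\max\mu$. At the beginning of a block, let $g$ be the current state and $V=(V_1,V_2)$ the velocity of the image of $z_*$. We keep the following properties: $|V_1|\leq1/50$, $V_2\geq1/2$, and $g$ is supported in the open set
\begin{equation}\label{set}
\{|v|<R'\}\cup\{|v_1|<1/2,\ |v_2|<4V_2\}
\end{equation}
for some $R'\in[1,2)$. Put
$$\omega=\frac{(\pm m,1)}{\sqrt{m^2+1}},\qquad m=\lceil40V_2\rceil,\qquad p=V\cdot\omega,\qquad p'=p+\frac1{100},$$
where the sign is such that $\omega_1V_1\leq0$. Then $1/44\leq V_2\omega_2\leq1/40$, so $0<p\leq1/40$, and $|u|<R'$ on the set (\ref{set}).

Add a layer of the form (\ref{edge}), supported in a ball of radius slightly larger than $R'$. Then apply Lemma \ref{realise} to the program given by Lemma \ref{sweep}, prescribing for the marked point the phases of the path in (c). Since $g\leq CM_\omega\bar g$ for a state with a standard edge, we obtain, for any $\delta>0$, a block with the following properties. Its final state $g'$ and its map $\Theta$ satisfy $|g'\circ\Theta-g|<\delta$. Its fields are less than $\delta$, and its layers lie in $|v|<R'+\delta$. The new velocity $V'$ of the marked point is within $\delta$ of $V+\omega/100$. For any point, either the velocity varies by less than $\delta$ during the block, or $w$ varies by less than $\delta$ while $u$ stays in $(p-\delta,p'+\delta)$ and never drops by more than $\delta$.

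For small $\delta$ we have $|V_1'|\leq1/50$ and
\begin{equation}\label{gain}
(V_2')^2\geq V_2^2+\frac1{2500}.
\end{equation}
Every point of the new support comes from the old support or from a layer. If its velocity varies by less than $\delta$, it stays in the set (\ref{set}), with $R'+2\delta$ in place of $R'$. Otherwise, it ends with $|u|<1/20$ and $|v_2|<4V_2+\omega_2/100+3\delta<4V_2'$, which implies $|v_1|<1/2$. Thus, the assumed properties hold at the beginning of the next block. Note also that no speed drops by more than $2\delta$ during the block, because $p-\delta>0$.

Choose the numbers $\delta$ of the successive blocks so that their sum is small. Then $R'$ stays below $2$. At the ends of the blocks the functions $g_n\circ\Theta_n$ converge uniformly to a continuous function $\Gamma\geq0$, which is as close to $\mu$ as we wish. In particular, $\Gamma(z_*)>0$. All layers lie in $|v|<2$ and the total drop of any speed is less than $1$, so these functions are supported in $|v|\leq3$. Theorem \ref{shadow} now gives a solution whose profile at time $\tau_1$ is $\Gamma\circ H$, with $H$ arbitrarily close to the identity. We take $\tau_1$ as the origin of time. As $\mu$ does not depend on $x$, the solution satisfies (\ref{data}), and its field tends to zero. Since $H$ is surjective, there is a point $z$ with $H(z)=z_*$. On the characteristic of $z$ we have $f=\Gamma(z_*)>0$, and the speed tends to infinity by (\ref{gain}).

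If $d\geq3$, let $\mu'$ be the integral of $\mu$ over $v''=(v_3,\dots,v_d)$. It is Penrose-stable on $\T^2$. Let $f_0'$ be the two-dimensional initial datum constructed for $\mu'$, and put
$$f_0=\mu\min(1,f_0'/\mu')+(f_0'-\mu')_+\,\chi(v''),$$
where $\chi\geq0$ is smooth, compactly supported and has integral $1$, and the first term is zero where $\mu'=0$. This function is continuous and non-negative, and $\int f_0\,dv''=f_0'$. So, it generates the same field as $f_0'$, and $v''$ stays constant along the characteristics. If $\sup|f_0'-\mu'|\leq\varepsilon'$, then $|f_0-\mu|\leq\mu\min(1,\varepsilon'/\mu')+C\varepsilon'$, which tends uniformly to zero with $\varepsilon'$ by Dini's theorem.

Finally, mollify $f_0$. The resulting data satisfy (\ref{data}) and depend on two spatial variables only, so they generate global smooth solutions whose supports are uniformly bounded on bounded time intervals. By compactness and uniqueness, their fields and characteristics converge on such intervals to those of the solution constructed above. Hence their velocity supports exceed any given $Q_1$, and the theorem is proved.

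\begin{thebibliography}{99}
\bibitem{BR} J. Batt, G. Rein, Global classical solutions of the periodic Vlasov--Poisson system in three dimensions, C. R. Acad. Sci. Paris 313 (1991).
\bibitem{Bed} J. Bedrossian, Nonlinear echoes and Landau damping with insufficient regularity, Tunisian J. Math. 3 (2021).
\bibitem{BMM} J. Bedrossian, N. Masmoudi, C. Mouhot, Landau damping: paraproducts and Gevrey regularity, Ann. PDE 2 (2016).
\bibitem{BBP} H. Berk, B. Breizman, N. Petviashvili, Spontaneous hole-clump pair creation in weakly unstable plasmas, Phys. Lett. A 234 (1997).
\bibitem{CM} E. Caglioti, C. Maffei, Time asymptotics for solutions of Vlasov--Poisson equation in a circle, J. Stat. Phys. 92 (1998).
\bibitem{CC} Z. Chen, J. Chen, Moments propagation for weak solutions of the Vlasov--Poisson system in the three-dimensional torus, J. Math. Anal. Appl. 472 (2019).
\bibitem{CL} Z. Chen, X. Li, Asymptotic growth of support and uniform decay of moments for the Vlasov--Poisson system, SIAM J. Math. Anal. 50 (2018).
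\bibitem{DL} R. DiPerna, P.-L. Lions, Global weak solutions of Vlasov--Maxwell systems, Comm. Pure Appl. Math. 42 (1989).
\bibitem{GT} V. Gelfreich, D. Turaev, Unbounded energy growth in Hamiltonian systems with a slowly varying parameter, Comm. Math. Phys. 283 (2008).
\bibitem{GNR} E. Grenier, T. Nguyen, I. Rodnianski, Landau damping for analytic and Gevrey data, arXiv:2004.05979.
\bibitem{IPWW} A. Ionescu, B. Pausader, X. Wang, K. Widmayer, Nonlinear Landau damping and wave operators in sharp Gevrey spaces, arXiv:2405.04473.
\bibitem{LP} P.-L. Lions, B. Perthame, Propagation of moments and regularity for the 3-dimensional Vlasov--Poisson system, Invent. Math. 105 (1991).
\bibitem{Loe} G. Loeper, Uniqueness of the solution to the Vlasov--Poisson system with bounded density, J. Math. Pures Appl. 86 (2006).
\bibitem{Luo} Y. Luo, Infinitely many plasma echo cascades and Sobolev norm divergence at the Gevrey-3 threshold, arXiv:2611.25540.
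\bibitem{MV} C. Mouhot, C. Villani, On Landau damping, Acta Math. 207 (2011).
\bibitem{Pal} C. Pallard, Moment propagation for weak solutions to the Vlasov--Poisson system, Comm. Partial Differential Equations 37 (2012).
\bibitem{Pf} K. Pfaffelmoser, Global classical solutions of the Vlasov--Poisson system in three dimensions for general initial data, J. Differential Equations 95 (1992).
\bibitem{Rein} G. Rein, Growth estimates for the solutions of the Vlasov--Poisson system in the plasma physics case, Math. Nachr. 191 (1998).
\bibitem{TWZ} D. Turaev, C. Warner, S. Zelik, Energy growth for a nonlinear oscillator coupled to a monochromatic wave, arXiv preprint (2012).
\bibitem{UO} S. Ukai, T. Okabe, On classical solutions in the large in time of two-dimensional Vlasov's equation, Osaka J. Math. 15 (1978).
\bibitem{Wang} Z. Wang, Uniform velocity support for the repulsive Vlasov--Poisson system, arXiv:2611.30914.
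\end{thebibliography}

\end{document}
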